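\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Reality-based algebras that are determined\\ by their character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the character tables of reality-based algebras (RBAs) of every rank, and parametrize the RBAs that have a given table. An RBA is determined by its character table if and only if it has at most one nonlinear irreducible character and no irreducible character of degree greater than $2$. In particular all standard RBAs of rank at most $8$ are so determined, which extends the rank $6$ theorem of Herman, Muzychuk and Xu. The bound is sharp for integral table algebras: in rank $9$ arbitrarily many of them can share one table. We also show that a noncommutative semisimple algebra with a linear character has a standard integral table basis exactly when it has at least three simple components. In the last section we construct, in every rank at least $10$, association schemes with the same character table and different intersection numbers.
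\end{abstract}

\smallskip
{\small\noindent{\it Key words:} Reality-based algebras, table algebras, association schemes, character tables, Gauss sums.}

\section{Introduction}

Let $A$ be a finite-dimensional complex algebra with a conjugate-linear involution $*$, and let $\B=\{b_0,\dots,b_{r-1}\}$ be a basis of $A$, with $b_ib_j=\sum_k\lambda_{ijk}b_k$. Following Blau \cite{B09}, one calls $(A,\B)$ a {\it reality-based algebra} (RBA) of {\it rank} $r$ if
\begin{enumerate}
\item $b_0=1$ and every $\lambda_{ijk}$ is real;
\item $*$ permutes $\B$, say $b_i^*=b_{i^*}$;
\item $\lambda_{ij0}=0$ for $j\ne i^*$, and the {\it weights} $\kappa_i:=\lambda_{ii^*0}$ satisfy $\kappa_i=\kappa_{i^*}>0$.
\end{enumerate}
The RBA is {\it standard} if $\delta:b_i\mapsto\kappa_i$ is a linear character, and its {\it order} is then $n=\sum_i\kappa_i$. Every RBA with a positive degree map has a unique standard rescaling. An RBA is a {\it table algebra} if all $\lambda_{ijk}\ge0$, and is {\it integral} if all $\lambda_{ijk}\in\Z$. The adjacency matrices of an association scheme form the basis of a standard integral table algebra. An {\it exact isomorphism} is a bijection between distinguished bases that preserves the structure constants; for schemes this is an algebraic isomorphism.

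By the {\it character table} of an RBA we mean the matrix $(\chi(b_i))$, $\chi\in\irr(A)$, with its columns marked by the permutation $i\mapsto i^*$ and by the weights. In the standard case the weights already form a row. The permutation cannot be omitted, as is shown by the dihedral and quaternion groups of order $8$ and by the schemes of Hanaki and Yoshikawa \cite{HY}. We say that an RBA is {\it determined by its character table} if it is exactly isomorphic to every RBA with the same table.

Herman, Muzychuk and Xu classified the noncommutative standard RBAs of rank $5$ in \cite{HMX5}. In \cite[Theorem 3 and Corollary 4]{HMX6} they found all character tables of noncommutative standard RBAs of rank $6$, with the two nonreal basis elements marked, and proved that each table determines its algebra. Herman \cite{H} later described the noncommutative simple component when there are just two nonreal basis elements, and examined the Frobenius--Schur indicators in rank $7$. We know of no earlier classification in ranks above $6$.

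This article gives the classification in all ranks, without assuming a degree map. Section 2 collects the character theory that we need. In Section 3 we characterize the character tables of RBAs, and identify the RBAs with a given table and indicator with the points of an explicit homogeneous space (Theorem \ref{main}). It follows that an RBA is determined by its character table if and only if
\begin{equation}\label{R}
\sum_{\chi\in\irr(A)}\bigl(\chi(1)^2-1\bigr)\le3. \tag{R}
\end{equation}
This holds for all standard RBAs of rank at most $8$.

Since integral table algebras and schemes form discrete classes, one might expect them to be determined by their tables more often. In Section 4 we show that for integral table algebras the criterion is sharp for every possible sequence of character degrees, so the rank bound $8$ is optimal for them too (Theorem \ref{integral}). The proof also gives the converse of the theorem in \cite[\S4]{HMX5} that a noncommutative standard integral RBA has at least three simple components. In Section 5 we show that for association schemes the criterion is sharp for every sequence of nonlinear degrees, and that there are counterexamples in every rank at least $10$ (Corollary \ref{schemes}). For schemes we leave one rank undecided, namely rank $9$. Any counterexample there must have odd order and character degrees $1,2,2$.

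\section{Character theory of RBAs}

The material in this section is standard; see \cite{B09,H,Hig}. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

Let $(A,\B)$ be an RBA, and let $\ft(x)$ be the coefficient of $b_0$ in $x$. Then $\ft$ is a trace and $\ft(b_ib_j^*)=\kappa_i[i=j]$. So $\ft(xy^*)$ is a Euclidean inner product on $\R\B$, and the regular representation identifies $\R\B$ with an algebra of real matrices on which $*$ is transposition. By the structure theorem for finite-dimensional real $C^*$-algebras \cite{Good}, $\R\B$ is $*$-isomorphic to a direct sum of algebras
\begin{equation}\label{types}
M_d(\R),\qquad M_{d/2}(\mathbb H),\qquad M_d(\C),
\end{equation}
each with conjugate transposition. The first two correspond to a real-valued irreducible character of degree $d$, with Frobenius--Schur indicator $1$ and $-1$ respectively. The third corresponds to two conjugate characters of degree $d$, with indicator $0$.

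Write $\ft=\sum_\chi\mu_\chi\chi$. The centrally primitive idempotents $e_\chi$ are $*$-invariant, so $\mu_\chi\chi(1)=\ft(e_\chi e_\chi^*)>0$. The coefficient of $b_i$ in $e_\chi$ is $\ft(e_\chi b_i^*)/\kappa_i=\mu_\chi\overline{\chi(b_i)}/\kappa_i$. Applying $\psi\in\irr(A)$ to $e_\chi$ gives
\begin{equation}\label{orth}
\mu_\chi\sum_i\frac{\psi(b_i)\overline{\chi(b_i)}}{\kappa_i}=\chi(1)[\psi=\chi].
\end{equation}
In the standard case the numbers $n\mu_\chi$ are the {\it multiplicities}.

We shall need the algebras \eqref{types} before any basis is known. Let $\X$ be a finite set with an involution $\chi\mapsto\bar\chi$, positive integers $d_\chi=d_{\bar\chi}$, and positive real numbers $\mu_\chi=\mu_{\bar\chi}$. An {\it indicator} on $\X$ is a map $\nu:\X\to\{0,\pm1\}$ such that $\nu(\chi)=0$ exactly when $\chi\ne\bar\chi$, and $d_\chi$ is even when $\nu(\chi)=-1$. Let $R=R_\nu$ be the corresponding direct sum of algebras \eqref{types}, and name the irreducible characters of its complexification by the elements of $\X$. Give $R$ the trace $\ft=\sum\mu_\chi\chi$ and the inner product $\ft(xy^*)$. The trace of $*$ as a linear operator on $R$ is $\sum_\chi\nu(\chi)d_\chi$.

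There is an orthogonal decomposition $R=Z\oplus R_0$, where $Z$ is the center and $R_0$ is the subspace on which all $\chi$ vanish. The map $z\mapsto(\chi(z))_\chi$ is an isometry from $Z$ onto
\[
\mathcal Z=\{w\in\C^{\X}:w_{\bar\chi}=\overline{w_\chi}\},\qquad
\|w\|^2=\sum_\chi\frac{\mu_\chi}{d_\chi}|w_\chi|^2,
\]
and it carries $*$ to complex conjugation. Let $R^+$ and $R^-$ be the $\pm1$-eigenspaces of $*$ on $R_0$. Their dimensions $r_+$ and $r_-$ satisfy
\begin{equation}\label{rpm}
r_++r_-=\sum_\chi(d_\chi^2-1),\qquad r_+-r_-=\sum_\chi\bigl(\nu(\chi)d_\chi-\nu(\chi)^2\bigr).
\end{equation}
We let $O_\nu=O(R^+)\times O(R^-)$ act on $R$, trivially on $Z$, and let $G_\nu\le O_\nu$ be the group of $*$-automorphisms of $R$ that fix $Z$ pointwise. By the Skolem--Noether theorem such an automorphism is conjugation by some $g$, and then $g^*g$ is central and positive, so we may take $g^*g=1$. Thus $G_\nu$ is the unitary group of $R$ modulo the unitary elements of $Z$. It is compact, its Lie algebra is $R^-$, and $\dim G_\nu=r_-$.

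\section{RBA-bases with a prescribed character table}

A {\it table} $T$ of rank $r$ consists of an involution $i\mapsto i^*$ of $\{0,\dots,r-1\}$ fixing $0$, positive numbers $\kappa_i=\kappa_{i^*}$ with $\kappa_0=1$, and a finite set $\X$ of rows $\chi=(\chi_0,\dots,\chi_{r-1})\in\C^r$ in which each $d_\chi:=\chi_0$ is a positive integer. In keeping with \eqref{orth}, put
\[
\mu_\chi=d_\chi\Big/\sum_i\frac{|\chi_i|^2}{\kappa_i}.
\]
The starting point of the next proof is the observation, made for rank $6$ in \cite[Theorem 2]{HMX6}, that the RBA axioms amount to orthogonality conditions.

\begin{thm}\label{main}
A table $T$ is the character table of an RBA with Frobenius--Schur indicator $\nu$ if and only if the following conditions hold.
\begin{enumerate}
\item[$(i)$] $\sum_\chi d_\chi^2=r$, the set $\X$ is closed under complex conjugation, and $\chi_{i^*}=\overline{\chi_i}$ for all $\chi$ and $i$.
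\item[$(ii)$] $\sum_i\psi_i\overline{\chi_i}/\kappa_i=0$ for distinct $\chi,\psi\in\X$, and $\sum_\chi\mu_\chi d_\chi=1$.
\item[$(iii)$] $\nu$ is an indicator on $\X$, and $\sum_\chi\nu(\chi)d_\chi=|\{i:i^*=i\}|$.
\end{enumerate}
When they hold, the arrays $(\lambda_{ijk})$ of all such RBAs are in bijection with the coset space $G_\nu\backslash O_\nu$, a compact manifold of dimension
\begin{equation}\label{dim}
\binom{r_+}2+\binom{r_-}2-r_-.
\end{equation}
These RBAs are standard if and only if $(\kappa_0,\dots,\kappa_{r-1})\in\X$.
\end{thm}

\begin{proof}
The conditions are necessary by Section 2. Indeed, $(ii)$ consists of \eqref{orth} and the equation $\ft(1)=1$, and both sides of the equation in $(iii)$ are the trace of $*$ on $\R\B$.

Assume $(i)$--$(iii)$. Let $V$ be the Euclidean space with orthogonal basis $v_0,\dots,v_{r-1}$, where $\|v_i\|^2=\kappa_i$, and with the isometric involution $v_i^*=v_{i^*}$. Then $\dim V=\dim R_\nu$. Call a linear isometry $f:V\to R_\nu$ a {\it frame} if it commutes with $*$ and $\chi(f(v_i))=\chi_i$ for all $\chi$ and $i$.

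We first find all frames. Define $\Phi:V\to\mathcal Z$ by $\Phi(v_i)=(\chi_i)_\chi$, and let $V_0=\ker\Phi$. By $(i)$, $\Phi$ carries $*$ to complex conjugation. In orthonormal bases the complexification of $\Phi$ has matrix $\bigl(\chi_i\sqrt{\mu_\chi/(d_\chi\kappa_i)}\bigr)$, whose rows are orthonormal by $(ii)$. Hence $\Phi$ maps $V_0^\perp$ isometrically onto $\mathcal Z$. Moreover $\|\Phi(v_0)\|^2=\sum\mu_\chi d_\chi=\|v_0\|^2$, so $v_0\in V_0^\perp$.

It follows that a frame is the orthogonal sum of the fixed isometry $V_0^\perp\to\mathcal Z\to Z$, which sends $v_0$ to $1$, and an arbitrary isometry $V_0\to R_0$ commuting with $*$. By $(iii)$ the operator $*$ has the same trace on $V$ and on $R_\nu$, and therefore on $V_0$ and on $R_0$. So its eigenspaces on $V_0$ have dimensions $r_+$ and $r_-$. Thus frames exist, and $O_\nu$ acts simply transitively on them.

Given a frame $f$, put $b_i=f(v_i)$. These elements form a basis of $R_\nu$ with $b_0=1$, $b_i^*=b_{i^*}$ and $\ft(b_ib_j^*)=\kappa_i[i=j]$. Taking $j=0$ shows that $\ft$ is the coefficient of $b_0$, and then $\lambda_{ij^*0}=\kappa_i[i=j]$. So we have an RBA with table $T$ and indicator $\nu$. Conversely, for any such RBA, Section 2 provides a $*$-isomorphism $\R\B\to R_\nu$ that matches the characters. By \eqref{orth} it also matches the traces $\ft$, so it defines a frame. Two frames $f,f'$ give the same array if and only if $f'f^{-1}$ is an algebra automorphism, that is, lies in $G_\nu$. The last assertion of the theorem is the definition of a standard RBA.
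\end{proof}

\begin{corollary}\label{rigid}
An RBA is determined by its character table if and only if it satisfies \eqref{R}. Otherwise the dimension \eqref{dim} is at least $3$, and uncountably many exact isomorphism classes share its table. In particular, every standard RBA of rank at most $8$ is determined by its character table.
\end{corollary}

\begin{proof}
If $A$ is commutative, then $\nu$ is determined by the table and $O_\nu$ is trivial. Suppose that $A$ has just one nonlinear irreducible character, of degree $2$. The indicators of the linear characters can be read from the table, so $(iii)$ determines $\nu$. If the noncommutative component is $M_2(\R)$, then $O_\nu=O(2)\times O(1)$, and $G_\nu=O(2)/\{\pm1\}$ projects isomorphically onto the first factor. If it is $\mathbb H$, then $O_\nu=O(3)$ and $G_\nu=SO(3)$. In both cases $G_\nu$ has index $2$. The other coset contains the map that is $*$ on the noncommutative component and the identity on the others. This map is an anti-automorphism, so the two arrays are $(\lambda_{ijk})$ and $(\lambda_{jik})$. Since $\lambda_{jik}=\lambda_{i^*j^*k^*}$, they are exactly isomorphic.

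If \eqref{R} fails, then $r_++r_-\ge6$ by \eqref{rpm}, and twice the number \eqref{dim} is
\[
(r_+-\tfrac12)^2+(r_--\tfrac32)^2-\tfrac52\ \ge\ \tfrac12(r_++r_--2)^2-\tfrac52\ \ge\ \tfrac{11}2 .
\]
So there are uncountably many arrays, while an exact isomorphism class contains at most $(r-1)!$ of them. Finally, an RBA that has a linear character and violates \eqref{R} has rank at least $1+4+4$.
\end{proof}

\section{Integral table algebras}

Fix integers $d_1\ge\dots\ge d_t\ge1$ with $d_1\ge2$. When $t=1$, no standard integral RBA has character degrees $1,d_1,\dots,d_t$ \cite[\S4]{HMX5}. We therefore assume $t\ge2$ throughout this section.

Let $S=\bigoplus_{l=1}^tM_{d_l}(\Q)$, with transposition as $*$, and let $m=\dim S$. Consider a trace $\sigma=\sum_l\omega_l\tr_l$ with positive rational $\omega_l$ and $\sigma(1)=1$, and put $\langle x,y\rangle=\sigma(xy^*)$. A {\it partition basis} is an orthogonal basis $y_1,\dots,y_m$ of $S$ that is permuted by $*$ and has sum $1$. For such a basis write
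\[
a_i=\langle y_i,y_i\rangle=\sigma(y_i),\qquad y_i^*=y_{i^*},\qquad y_iy_j=\sum_kc_{ijk}y_k .
\]
The numbers $a_i=a_{i^*}$ are positive and have sum $1$.

\begin{lemma}\label{family}
Let $s>1$ and $n=s^2$. The elements
\[
b_0=(1,1),\qquad b_i=\bigl((n-1)a_i,\ (s-1)a_i-sy_i\bigr)\quad(1\le i\le m)
\]
form a standard RBA-basis of $\C\oplus(\C\otimes S)$, with weights $\kappa_i=(n-1)a_i$ and nontrivial multiplicities $(n-1)\omega_l$. For $i,j,k\ge1$,
\begin{equation}\label{lambda}
\lambda_{ijk}=(s-1)^2a_ia_j+(s-1)\bigl(a_i[j=k]+a_j[i=k]+a_i[j=i^*]\bigr)-sc_{ijk}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\lambda_{ijk}$ by \eqref{lambda}, and put $\beta_i=(s-1)a_i-sy_i$. Using $\sum_k\beta_k=-1$ and $\sum_kc_{ijk}a_k=\sigma(y_iy_j)=a_i[j=i^*]$, we obtain
\begin{align*}
\sum_k\lambda_{ijk}a_k&=(n-1)a_ia_j-a_i[j=i^*],\\
\sum_k\lambda_{ijk}\beta_k&=\beta_i\beta_j-(n-1)a_i[j=i^*].
\end{align*}
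Hence $b_ib_j=(n-1)a_i[j=i^*]b_0+\sum_{k\ge1}\lambda_{ijk}b_k$. The trace $\tau(\alpha,y)=\alpha+(n-1)\sigma(y)$ takes the value $n$ on $b_0$ and vanishes on the other $b_i$. So the $b_i$ are orthogonal for the form $\tau(xy^*)$, they form a basis, and $\tau=n\ft$. Projection onto the first coordinate is the character $\delta$.
\end{proof}

To make \eqref{lambda} integral we want $s\equiv1$ modulo the denominators of the $a_i$, and $s\equiv0$ modulo those of the $c_{ijk}$. The next lemma makes these congruences compatible.

\begin{lemma}\label{coprime}
There are a trace $\sigma$ and a partition basis such that, for every prime $p$, either all $a_i$ and $\omega_l$ are $p$-integral or all $c_{ijk}$ are $p$-integral.
\end{lemma}

\begin{proof}
Put $d=d_1$, $D=\sum_{l\ge2}d_l$, $D'=\sum_{l\ge2}d_l(d_l-1)$ and $P=2d(d-1)D$. For positive integers $\ep$ and $h$ to be chosen, let
\[
z=1+\ep+\Bigl(1+\frac{D'}{2D}\Bigr)\ep^2,\qquad L=d\bigl(h^2+(d-1)z^2\bigr),
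\]
\[
\omega_1=\frac{h^2}L,\qquad \omega_l=\frac{d(d-1)z^2}{DL}\quad(l\ge2).
\]
Then $\sigma(1)=1$. With $J$ denoting an all-ones matrix, define a symmetric element $v=(v_1,\dots,v_t)\in S$ by
\[
hv_1=(1+\ep)(dE_{11}-I)+\ep(J-I),\qquad zv_l=-I+\ep(J-I)\quad(l\ge2).
\]
We have $L\langle1,v\rangle=-d(d-1)z$ and
\[
L\langle v,v\rangle=d(d-1)\bigl((1+\ep)^2+\ep^2+1+\ep^2D'/D\bigr)=2d(d-1)z .
\]
So the reflection
\[
\rho(y)=y-\frac{L\langle y,v\rangle}{d(d-1)z}\,v
\]
commutes with $*$ and interchanges $1$ and $x:=1+v$.

Let $E_1,\dots,E_m$ be the matrix units of $S$, where $E_1$ is the unit $E_{11}$ of the first summand, and write $x=\sum x_iE_i$. The coordinates in the first summand are
\[
x_1=\frac{h+(1+\ep)(d-1)}h,\qquad\frac{h-1-\ep}h,\qquad\frac\ep h,
\]
and those in the other summands are $(z-1)/z$ or $\ep/z$. If $h\ne1+\ep$, the elements $y_i=x_i\rho(E_i)$ therefore form a partition basis. Here $a_i=\omega_lx_i^2$ when $E_i$ lies in the $l$-th summand.

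{\it Primes dividing $P$.} Take $h=1$ and regard $\ep$ as a variable. At $\ep=0$ the reflection $\rho$ is regular, $x_1=d$, and each $x_i$ with $i\ge2$ has a simple zero. The elements $1=\rho(x),\rho(E_2),\dots,\rho(E_m)$ remain a basis at $\ep=0$, so their structure constants are rational functions regular there. For $i,j\ge2$, the coordinates of $y_iy_j$ in the basis $1,y_2,\dots,y_m$ are these functions multiplied by $x_ix_j$ or by $x_ix_j/x_k$ with $k\ge2$. They therefore vanish at $\ep=0$.

Now fix $\ep$ to be a power of $P$ so high that these coordinates are $p$-integral for all $p\mid P$. As functions of $h$ they are rational and regular at $h=1$. Hence they remain $p$-integral whenever $h\equiv1$ modulo a sufficiently high power of $P$, and we take this power larger than $\ep$ to exclude $h=1+\ep$. Since $y_1=1-\sum_{i\ge2}y_i$, all $c_{ijk}$ are then $p$-integral for $p\mid P$.

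{\it Primes not dividing $P$.} At such a prime $p$, the numbers $\ep,d,d-1,D$ are units and $z$ is integral. The positive rational number
\[
C=z(z-1)\bigl((1+\ep)^2+(d-1)z^2\bigr)\bigl((d-1)(1+\ep)^2+z^2\bigr)
\]
does not depend on $h$. For each of the finitely many $p\nmid P$ at which $C$ is not a unit, one of the congruences $h\equiv0$, $h\equiv1\pmod p$ makes $L$ a unit. Choose $h$ by the Chinese remainder theorem to satisfy these congruences and the one above.

Let $p\nmid P$. If $L$ is a unit at $p$, the formulas show that all $\omega_l$ and $a_i$ are $p$-integral. Otherwise $h^2\equiv-(d-1)z^2\pmod p$ and $C$ is a unit. This forces
\[
z,\quad z-1,\quad h,\quad h-1-\ep,\quad h+(1+\ep)(d-1)
\]
to be units. So every $x_i$ is a unit, and the involution $\rho$ preserves the ring $\bigoplus_lM_{d_l}(\Z_{(p)})$. The $y_i$ are thus a $\Z_{(p)}$-basis of this ring, and all $c_{ijk}$ are $p$-integral.
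\end{proof}

\begin{thm}\label{integral}
Let $t\ge2$ and $d_1\ge2$. There is a primitive standard integral table algebra with character degrees $1,d_1,\dots,d_t$ and integral multiplicities. If these degrees violate \eqref{R}, then for every $M$ there are $M$ such algebras with the same character table, no two of which are exactly isomorphic.
\end{thm}

\begin{proof}
Take the data of Lemma \ref{coprime}, and let $Q$ be the least common denominator of the $a_i$ and $\omega_l$. The denominators of the $c_{ijk}$ are prime to $Q$, so there are arbitrarily large integers $s\equiv1\pmod Q$ with all $sc_{ijk}\in\Z$. For these $s$, Lemma \ref{family} gives integral structure constants and multiplicities. When $s$ is large, all the numbers \eqref{lambda} are positive. We then have a table algebra whose only closed subsets are $\{b_0\}$ and $\B$, that is, a primitive one.

Suppose that \eqref{R} fails. The skew-adjoint endomorphisms of $S$ that commute with $*$ and vanish on the center form a $\Q$-space of dimension $\binom{r_+}2+\binom{r_-}2$. The derivations among them are inner derivations by skew-symmetric elements, and form a space of dimension $r_-$. By Corollary \ref{rigid} the former space contains an element $K$ that is not a derivation. For $\theta\in\Q$ the map
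\[
g_\theta=(1+\theta K)(1-\theta K)^{-1}
\]
is an isometry that commutes with $*$ and fixes the center pointwise. So $(g_\theta y_i)$ is a partition basis with the same $a_i$, the same permutation $*$, and the same traces $\tr_l(g_\theta y_i)=\tr_l(y_i)$.

Its structure constants $c_{ijk}(\theta)$ are rational functions regular at $0$. If all were constant, every $g_\theta$ would be an automorphism, and differentiating at $0$ would show that $K$ is a derivation. So one of them is nonconstant. When $\theta$ is a multiple of a sufficiently high power of $Q$, all $c_{ijk}(\theta)$ have denominators prime to $Q$. Choose $M\cdot m!$ such values of $\theta$ with distinct arrays, and one large $s$ that works for all of them. Lemma \ref{family} gives table algebras with a common character table and distinct arrays \eqref{lambda}. At most $m!$ of these lie in any one exact isomorphism class.
\end{proof}

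The degrees $1,2,2$, followed by any number of ones, show that the rank bound in Corollary \ref{rigid} fails for standard integral table algebras in every rank $r\ge9$.

\section{Association schemes}

Fix $d\ge2$ and $t\ge1$ with $e:=dt\ge3$. We construct two schemes, each with exactly $t$ nonlinear irreducible characters, all of degree $d$. Copies of a cyclotomic scheme will be joined through affine quotients, in the manner of Wallis \cite{W} and Fon-Der-Flaass \cite{FDF}. Related noncommutative schemes with a quotient of rank $2$ appear in \cite{DF,KS}, and the use of character sums to find a transversal of cyclotomic classes goes back to Wilson \cite{Wil}. Our two schemes will differ in whether the quotient maps preserve or reverse the numbering of the cyclotomic classes.

Choose a prime $p\equiv1\pmod{e!}$, and let $q=p^e$ and $E=\F_q$. Let $F$ be the extension of $E$ of degree $m$, where $m\equiv1\pmod{p-1}$ is large, and let $N:F\to E$ be the norm. Then $N(c)=c$ for $c\in\F_p$. The group $\Xi=N^{-1}(1)$ has order
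\[
v=(q^m-1)/(q-1)\equiv1\pmod{p-1}.
\]
Fix a generator $\gamma$ of $E^\times$, and let $\ind:E^\times\to\Z_e$ be the homomorphism with $\ind\gamma=1$. Put $C_a=\ind^{-1}(a)$ for $a\in\Z_e$ and $C_\infty=\{0\}$, with the convention $\infty+c=\infty$. Since $e$ divides $(q-1)/(p-1)$, we have $\F_p^\times\subseteq C_0$. With $\psi_E$ and $\psi_F$ the canonical additive characters, let
\[
\eta_a=\sum_{x\in C_a}\psi_E(x),\qquad H_a=\sum_{N(x)\in C_a}\psi_F(x)\qquad(a\in\Z_e\cup\{\infty\}).
\]

\begin{lemma}\label{spread}
If $m$ is sufficiently large, then for each $\ep\in\{1,-1\}$ there is an injective $\F_p$-linear map $\iota:E\to F$ such that $N\circ\iota$ permutes $E^\times$ and maps each $C_a$, $a\in\Z_e$, onto $C_{\ep a}$.
\end{lemma}

\begin{proof}
The classes $C_a$ are unions of equally many cosets of $\F_p^\times$. So some permutation $\varphi$ of $E^\times$ commutes with multiplication by $\F_p^\times$ and maps each $C_a$ onto $C_{\ep a}$. Suppose that $\iota$ is defined on an $\F_p$-subspace $U$, with $N\circ\iota=\varphi$ on $U\setminus\{0\}$, and let $z\in E\setminus U$. We seek $\alpha\in F$ with
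\[
N(\alpha+\iota(u))=\varphi(z+u)\qquad\text{for all }u\in U.
\]
Let $\theta$ be a multiplicative character of $F$ of order $q-1$, so that $\ker\theta=\Xi$. Weil's bound \cite[Theorem 5.41]{LN} states that $|\sum_\alpha\theta(f(\alpha))|\le(k-1)|F|^{1/2}$ for a monic polynomial $f$ that has $k$ distinct roots and is not a $(q-1)$-th power. The elements $\iota(u)$ are distinct. Expanding our conditions in powers of $\theta$, we conclude that the number of solutions is $|F|(q-1)^{-|U|}+O(|F|^{1/2})$, with an implied constant depending only on $q$. For large $m$ there is a solution. Setting $\iota(z)=\alpha$ extends $\iota$ linearly, and the equation $N\circ\iota=\varphi$ persists because both sides commute with $\F_p^\times$. This equation also gives injectivity. The lemma follows by induction on $\dim U$.
\end{proof}

Fix $\ep$ and a corresponding $\iota$. The sets $\xi\iota(E^\times)$, $\xi\in\Xi$, partition $F^\times$. Define surjective additive maps $\pi_\xi:F\to E$ by
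\[
\psi_E(z\pi_\xi(x))=\psi_F(\xi\iota(z)x)\qquad(z\in E,\ x\in F).
\]
Every nontrivial additive character of $F$ is then $x\mapsto\psi_E(z\pi_\xi(x))$ for a unique pair $(\xi,z)\in\Xi\times E^\times$.

Next we choose a commutative scheme $\mathcal S$ on a set $Y$, relations $s_i$ of $\mathcal S$ for $0\ne i\in\Z_d$, and a set of ordered {\it blocks} $(y_0,\dots,y_{d-1})$.
\begin{itemize}
\item If $d=2$, let $\mathcal S$ have rank $2$ on $v+1$ points, with nonidentity relation $s_1$. The blocks are the $2$-subsets, each ordered in one way.
\item If $d\ge3$, let $Y=\Z_d\times\Z_v$, and let $s_i$ consist of the pairs in which the first coordinate increases by $i$. The remaining pairs of distinct points form one more relation $s'$. The blocks are given by $y_l=(l,a+lb)$, $0\le l<d$, for $a,b\in\Z_v$.
\end{itemize}
In both cases each point lies in $v$ blocks. Since $v$ is prime to $d!$, each pair in $s_i$ lies in exactly one block, where it has the form $(y_l,y_{l'})$ with $l'-l\equiv i\pmod d$. For each $y$, label the blocks $\beta$ through $y$ bijectively by $\Xi$, and write $\pi_{y,\beta}$ for the corresponding map $\pi_\xi$.

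Put $g=\gamma^t$. We divide the pairs $((y,x),(y',x'))$ of points of $Y\times F$ into relations as follows, where $a\in\Z_e\cup\{\infty\}$.
\begin{itemize}
\item $R_{0,a}$: \ $y=y'$ and $N(x-x')\in C_a$.
\item $R_{i,a}$ for $i\ne0$: \ $(y,y')\in s_i$ is the pair $(y_l,y_{l'})$ of the block $\beta$, and
\[
\pi_{y,\beta}(x)-g^{l'-l}\pi_{y',\beta}(x')\in C_a .
\]
\item $R'$, present only for $d\ge3$: \ $(y,y')\in s'$.
\end{itemize}
Call this partition $\mathcal Y_\ep$, and denote its adjacency matrices by $A_{i,a}$ and $A'$.

\begin{thm}\label{pair}
The partitions $\mathcal Y_1$ and $\mathcal Y_{-1}$ are association schemes with adjacency algebra $\C\mathcal S\oplus M_d(\C)^t$. They have the same character table, and they are not algebraically isomorphic.
\end{thm}

\begin{proof}
All the relations are nonempty, and $R_{0,\infty}$ is the identity. Since $-1\in C_0$, the transpose of $R_{i,a}$ is $R_{-i,a-ti}$, independently of $\ep$. The relation $R'$ is symmetric. The number of relations is $\dim\C\mathcal S+de$.

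{\it The adjacency algebra.} On the functions on $Y\times F$ that depend only on $y$, each of our matrices acts as a multiple of an adjacency matrix of $\mathcal S$, by a factor independent of $\ep$. The orthogonal complement has the basis
\[
f_{y,\beta,z}(y',x)=[y'=y]\,\psi_E(z\pi_{y,\beta}(x))\qquad(y\in\beta,\ z\in E^\times),
\]
and $A'$ vanishes on it. Fix a block $\beta=(y_0,\dots,y_{d-1})$ and $z\in E^\times$, and let $j=\ind z$. For $c=j+tl\in\Z_e$ with $0\le l<d$, put $w_c=f_{y_l,\beta,zg^l}$. We claim that
\begin{equation}\label{rep}
A_{0,a}w_c=H_{a+\ep c}\,w_c,\qquad A_{i,a}w_{c+ti}=q^{m-1}\eta_{a+c}\,w_c\quad(i\ne0).
\end{equation}
The first formula holds because $N(\xi\iota(zg^l))\in C_{\ep c}$ for $\xi\in\Xi$. For the second, let $l'\equiv l+i\pmod d$ with $0\le l'<d$. The value of $A_{i,a}w_{c+ti}$ at $(y,x)$ is zero unless $(y,y_{l'})\in s_i$. If this pair lies in the block $\beta'$, the value is the sum of an additive character over a union of cosets of $\ker\pi_{y_{l'},\beta'}$. The character is nontrivial on this kernel unless $\beta'=\beta$. In that case $y=y_l$, and the sum is
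\[
q^{m-1}\sum_{u\in C_a}\psi_E\bigl(zg^l(\pi_{y_l,\beta}(x)-u)\bigr)=q^{m-1}\eta_{a+c}\,w_c(y_l,x).
\]
This proves \eqref{rep}.

Thus the complement is a direct sum of invariant $d$-dimensional subspaces, one for each $(\beta,z)$, on which the action depends only on $j$ modulo $t$. So all our matrices lie in an algebra isomorphic to $\C\mathcal S\oplus M_d(\C)^t$. They are linearly independent, and their number equals its dimension because $de=td^2$. They therefore span it, and $\mathcal Y_\ep$ is a scheme.

{\it The character table.} The linear characters come from $\mathcal S$ and do not depend on $\ep$. By \eqref{rep}, the nonlinear character indexed by $j\in\Z_t$ takes the value
\[
\sum_{c\in\Z_e,\ c\equiv\ep j\ (\mathrm{mod}\ t)}H_{a+c}
\]
on $A_{0,a}$, and vanishes on all other adjacency matrices. Changing $\ep$ only permutes these rows.

{\it The intersection numbers.} For $a\in\Z_e$ and $i\ne0$, the relations $R_{0,a}$, $R_{i,\infty}$, $R_{i,a}$ and $R'$ have the four distinct valencies
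\[
\frac{q^m-1}e,\qquad vq^{m-1},\qquad vq^{m-1}\,\frac{q-1}e,\qquad(v-1)q^m .
\]
An algebraic isomorphism must preserve these four kinds. For a given $R_{i,\infty}$, the relations $R_{i,b}$ with $b\in\Z_e$ are exactly those of the third kind that occur in $\bigl(\sum_aA_{0,a}\bigr)A_{i,\infty}$. Fix $a\in\Z_e$ and $i\ne0$, write
\[
A_{0,a}A_{i,\infty}=n_\infty A_{i,\infty}+\sum_{b\in\Z_e}n_bA_{i,b},
\]
and let $p^k$ be the largest power of $p$ dividing all $n_b-n_{b'}$ with $b,b'\in\Z_e$. It suffices to prove that, for all $a$ and $i$,
\begin{equation}\label{invariant}
k=m-1\ \text{ if }\ep=1,\qquad k=m-e+1\ \text{ if }\ep=-1,
\end{equation}
since these values differ when $e\ge3$.

By \eqref{rep} we have $H_{a+\ep c}=n_\infty+\sum_bn_b\eta_{b+c}$ for all $c\in\Z_e$. For a nontrivial character $\theta$ of $\Z_e$, the sum $G(\theta)=\sum_c\theta(c)\eta_c$ is a Gauss sum over $E$. The Davenport--Hasse theorem \cite[Theorem 5.14]{LN} says that lifting a Gauss sum $G$ to an extension of degree $m$ gives $(-1)^{m-1}G^m$. As $m$ is odd, $\sum_c\theta(c)H_c=G(\theta)^m$. Multiplying our equation by $\theta(c)$ and summing over $c$, we get
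\begin{equation}\label{fourier}
\sum_bn_b\theta(-b)=\theta(-\ep a)\,\frac{G(\theta^\ep)^m}{G(\theta)}.
\end{equation}
Extend the $p$-adic valuation to the algebraic numbers, giving $p$ valuation $1$. Since $p\nmid e$, Fourier inversion shows that $k$ is the least valuation of the numbers \eqref{fourier}.

By Stickelberger's theorem \cite[Chapter 11]{BEW}, the Gauss sums over $\F_p$ of the nontrivial characters of order dividing $e$ have valuations $1/e,2/e,\dots,(e-1)/e$. The sums $G(\theta)$ are their lifts to $E$, and so have valuations $h=1,\dots,e-1$. If $G(\theta)$ has valuation $h$, then $G(\theta^{-1})=\pm q/G(\theta)$ has valuation $e-h$. So \eqref{fourier} has valuation $(m-1)h$ when $\ep=1$, and $m(e-h)-h$ when $\ep=-1$. Minimizing over $h$ proves \eqref{invariant}.
\end{proof}

\begin{corollary}\label{schemes}
\leavevmode
\begin{enumerate}
\item[$(i)$] Let $\mathcal D$ be a finite multiset of integers greater than $1$. There are two schemes with nonlinear character degrees $\mathcal D$ that have the same character table and are not algebraically isomorphic if and only if $\mathcal D$ is neither empty nor $\{2\}$.
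\item[$(ii)$] Such a pair of schemes of even order and rank $r$ exists, for some $\mathcal D$, if and only if $r\ge10$.
\item[$(iii)$] A scheme of rank at most $9$ is determined by its character table unless its character degrees are $1,2,2$. In that case it has odd order and its automorphism group is intransitive.
\end{enumerate}
\end{corollary}

\begin{proof}
We begin with $(iii)$. In rank at most $9$, the only degrees of a scheme that violate \eqref{R} are $1,2,2$. For these degrees, decomposing the standard module shows that the permutation matrix of any automorphism has trace $1+2\alpha$ with $\alpha$ an algebraic integer. So every automorphism, including the identity, fixes an odd number of points. A transitive group on more than one point contains an element without fixed points, and $(iii)$ follows. Together with Corollary \ref{rigid}, this gives the ``only if'' parts of $(i)$ and $(ii)$.

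For the converses we use wreath products. Let $\mathcal Y$ and $\mathcal T$ be schemes, with $\mathcal Y$ of order $n$. Their wreath product has adjacency matrices $I\otimes A$ and $B\otimes J$, where $A$ belongs to $\mathcal Y$ and $B\ne I$ belongs to $\mathcal T$. Its irreducible characters take on these matrices the values
\[
\chi(A),\ 0\quad(\delta\ne\chi\in\irr(\mathcal Y)),\qquad\text{or}\qquad
\psi(1)\delta(A),\ n\psi(B)\quad(\psi\in\irr(\mathcal T)).
\]
Hence its character table depends only on the tables of the factors, and its nonlinear degrees are those of the two factors together. The relations coming from $\mathcal Y$ are precisely those of valency less than $n$. So taking the wreath product with a fixed $\mathcal T$ turns a pair of the required kind into another one.

If $\mathcal D$ is neither empty nor $\{2\}$, it contains some $d\ge3$, or it contains $2$ twice. Start with the pair of Theorem \ref{pair} for $(d,1)$ or for $(2,2)$. Add the remaining degrees one at a time, using for $\mathcal T$ the group $S_3$ or a scheme of Theorem \ref{pair} with $t=1$. This proves $(i)$. The pair for $(d,t)=(2,2)$ has rank $10$ and even order $(v+1)q^m$. Repeated wreath products with a scheme of rank $2$ give all larger ranks, which proves $(ii)$.
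\end{proof}

We do not know whether an association scheme with character degrees $1,2,2$ exists. Theorem \ref{integral} shows that such schemes cannot be excluded merely by requiring nonnegative integral intersection numbers and integral multiplicities.

\end{document}
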